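\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\n}{{\bf n}}
\newcommand{\x}{{\bf x}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Lower Bound on Spatial Anisotropy in Phase-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact lower bound on the anisotropy of a coarsening domain
pattern. It holds for conserved sharp-interface dynamics at all times and
volume fractions, and needs neither weak anisotropy nor dynamical scaling.
The bound is set by the surface tension alone, and in three dimensions it is
at least the relative variance of the $\ell=4$ harmonic. We also show that
one snapshot of a generic scaling state determines the surface tension up to
a factor, so that different Wulff shapes give different scaling states. For
non-conserved dynamics in three or more dimensions, no interface mobility can
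restore isotropy unless the walls are spheres or planes.
\end{abstract}

\maketitle

A scalar system quenched into its ordered phase loses most of its microscopic
detail as it coarsens \cite{Bray94}, but it is not expected to lose its
crystal axes. Rutenberg \cite{Rutenberg96} compared the angular dependence of
the energy density with that of its dissipation, and argued that an
anisotropic surface tension leaves some correlation function anisotropic in
the scaling limit. The effect is seen in simulations of Ising
\cite{Rutenberg96} and Cahn-Hilliard \cite{Wallace05} models. The analytical
work that followed treats dilute drops, perturbatively in the anisotropy. It
finds non-universal drop shapes and size distributions under both global
\cite{Rutenberg99} and, recently, local \cite{Anand25} conservation laws.

Away from this limit three questions remain. The argument of
Ref.~\cite{Rutenberg96} gives no size for the anisotropy. It suggests, but does
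not show, that different surface tensions give different scaling states. For
non-conserved dynamics, it cannot exclude a mobility that compensates the
surface tension. The argument also balances the energy of each direction
separately, although walls turn as they move. In this letter we replace it by
an exact balance, and use that to address the three questions in turn.

Consider domain walls in $d\ge2$ dimensions, with unit normal $\n$ pointing out
of one phase, curvature tensor $K=\nabla\n$, total curvature $H=\tr K$, and
normal velocity $V$. For any smooth even function $f(\n)$, define a stiffness
tensor and a weighted curvature \cite{Taylor92},
\begin{equation}
\Sigma_f=\nabla\nabla f+f\,{\bf 1},\qquad H_f=\tr(\Sigma_fK).
\end{equation}
Derivatives of $f$ are taken on the unit sphere, tensors act in the plane of
the wall, and $H_1=H$. The surface tension $\sigma(\n)$ is smooth and even, with
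$\Sigma_\sigma$ positive. We write $\sigma=\sigma_0+\tilde\sigma$, where
$\sigma_0$ is the angular mean. In suitable units, the non-conserved, globally
conserved, and locally conserved dynamics are \cite{Bray94,Rutenberg99,Anand25}
\begin{subequations}\label{dyn}
\begin{align}
V&=-\mu H_\sigma, \label{dynN}\\
V&=-\mu\,(H_\sigma-\lambda_\sigma), \label{dynG}\\
V&=[\partial_nu_\sigma]. \label{dynC}
\end{align}
\end{subequations}
The mobility $\mu(\n)$ is smooth, even, and positive, and
$\lambda_f=\langle\mu H_f\rangle/\langle\mu\rangle$. The field $u_f$ is harmonic
away from the walls and equals $H_f$ on them, and $[\partial_nu]$ is the outer
minus the inner normal derivative. Angle brackets denote the mean wall integral
per unit volume, and $\langle\cdot\rangle_v$ will denote a volume average.

Besides Eqns.~(\ref{dyn}), we make three regularity assumptions. (i) The
ensemble is homogeneous and ergodic. (ii) The walls are smooth except at
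finitely many points in any bounded region of space-time, where domains
collapse, pinch off, or merge, and no area concentrates at those points.
(iii) The quantities $\langle1+|K|^2\rangle$ and $\langle|V|(1+|K|)\rangle$ are
integrable in time. For Eqn.~(\ref{dynC}), $u_f$ and $\nabla u_f$ are also
homogeneous fields with integrable mean squares, uniformly over rotations of
$f$.

Let $E_f=\langle f\rangle$, so that $A=E_1$ is the area density and
$E=E_\sigma$ is the energy density. Then $E_f=A\int fP\,d\n$, where the
distribution of normals $P(\n)$ is measured by the Porod tail
$S({\bf k})\propto AP({\bf k}/k)\,k^{-(d+1)}$ \cite{Rutenberg96}. For a smooth
weight $\zeta(\x)$ of compact support, the first variation of area gives
\begin{equation}
\frac{d}{dt}\int\zeta f\,da=\int V\big[\zeta H_f+\nabla\zeta\cdot(f\n+\nabla f)\big]da .
\end{equation}
By (ii) and (iii) this can be integrated through the singular times. On
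averaging, the second term is proportional to $\int\nabla\zeta\,d^dx=0$, which
leaves $\dot E_f=\langle H_fV\rangle$. Inserting the dynamics, we obtain
\begin{equation}\label{balance}
\dot E_f=-B(f,\sigma),
\end{equation}
where, in the three cases,
\begin{subequations}\label{B}
\begin{align}
B(f,g)&=\langle\mu H_fH_g\rangle,\\
B(f,g)&=\langle\mu(H_f-\lambda_f)(H_g-\lambda_g)\rangle,\\
B(f,g)&=\langle\nabla u_f\cdot\nabla u_g\rangle_v .
\end{align}
\end{subequations}
The last case uses Green's identity,
$\langle\nabla w\cdot\nabla u\rangle_v=-\langle w[\partial_nu]\rangle$, for
homogeneous $w$ and $u$ with $u$ harmonic off the walls. (Integrate by parts
against $\zeta w$; the term in $\nabla\zeta$ again averages to zero.) Setting
$f=\sigma$ in Eqn.~(\ref{balance}) gives the energy balance that underlies the
growth laws \cite{Bray94b}. What we need is that $B$ is symmetric and
non-negative, and that it is computed from the equal-time pattern {\em without
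reference to $\sigma$}.

We first bound the anisotropy. Take locally conserved dynamics, or either of the
others with constant $\mu$. Let $f_R(\n)=f(R^{-1}\n)$, and let an overbar denote
the uniform average over rotations $R$. The pattern dissipates energy at the rate
$Q=B(\sigma,\sigma)$. If it were turned at random with respect to the crystal, it
would dissipate at the mean rate $\bar Q=\overline{B(\sigma_R,\sigma_R)}$. For any
time interval in which $E$ falls, with changes denoted by $\Delta$, define
\begin{equation}\label{chi}
\chi_Q=\frac{\int\bar Q\,dt}{\int Q\,dt},\qquad
\chi_P=\frac{\sigma_0\,\Delta A}{\Delta E}.
\end{equation}
Both equal $1$ for a statistically isotropic pattern. In a scaling state they
are constants, $\chi_Q=\bar Q/Q$ and $\chi_P=\sigma_0/\!\int\sigma P\,d\n$. The
second formula also holds without scaling for the interval $[t,\infty)$, with $P$
taken at time $t$, provided that $A\to0$.

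Our main result is that, {\em on every such interval},
\begin{equation}\label{main}
\chi_Q\ \ge\ \left(1+\frac{\eta^2}{\sigma_0^2}\right)\chi_P^2 ,
\end{equation}
where $\eta$ depends only on $\sigma$. To define $\eta$, regard the weighted
curvature of a wall element $(\n,K)$ as a function of the crystal orientation,
$\Phi(\n,K):R\mapsto H_{\tilde\sigma_R}$, with norm
$\|\Phi\|^2=\overline{\Phi^2}$. Then $\eta$ is the largest number for which
\begin{equation}\label{eta}
\|\Phi(\n_1,K_1)-\Phi(\n_2,K_2)\|\ \ge\ \eta\,|\tr K_1-\tr K_2|
\end{equation}
for all pairs of elements. If $\eta>0$, then $\chi_Q$ and $\chi_P$ cannot both
approach $1$, so the anisotropy cannot be a transient.

The key step in deriving Eqn.~(\ref{main}) is the geometrical inequality
\begin{equation}\label{key}
\overline{B(\tilde\sigma_R,\tilde\sigma_R)}\ \ge\ \eta^2B(1,1).
\end{equation}
For non-conserved dynamics this is Eqn.~(\ref{eta}) with $K_2=0$, squared and
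integrated over the walls. For globally conserved dynamics, $B(f,f)$ is $\mu A/2$
times the mean square difference of $H_f$ between two independently chosen wall
points, so Eqn.~(\ref{eta}) again applies directly.

For locally conserved dynamics $B$ is non-local, and we instead construct a trial
field, using the Lipschitz extension of McShane \cite{McShane34} and the
contraction property of the Dirichlet integral \cite{Beurling58}. We may take
$\eta>0$. For any square-integrable function $U$ of $R$, let
\begin{equation}
G(U)=\inf_{\n,K}\big[\tr K+\eta^{-1}\|U-\Phi(\n,K)\|\big].
\end{equation}
Eqn.~(\ref{eta}) shows that $G$ is finite and that $G(\Phi(\n,K))=\tr K$. The
triangle inequality gives $|G(U)-G(U')|\le\|U-U'\|/\eta$. Now take
$U(\x):R\mapsto u_{\tilde\sigma_R}(\x)$ and set $w(\x)=G(U(\x))$. On the walls
$U=\Phi(\n,K)$, so there $w=H$. Each derivative obeys
$|\partial_iw|\le\|\partial_iU\|/\eta$, and therefore
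\begin{equation}
\eta^2\langle|\nabla w|^2\rangle_v\le\overline{\langle|\nabla u_{\tilde\sigma_R}|^2\rangle_v}.
\end{equation}
Since $w-u_1$ vanishes on the walls, Green's identity gives
$\langle\nabla(w-u_1)\cdot\nabla u_1\rangle_v=0$. Hence
$B(1,1)\le\langle|\nabla w|^2\rangle_v$, which proves Eqn.~(\ref{key}). Nothing
was assumed about the shapes, spacing, or connectivity of the domains.

Because $\overline{\tilde\sigma_R}=0$, the cross term in $\bar Q$ vanishes, and
\begin{equation}
\bar Q=\sigma_0^2B(1,1)+\overline{B(\tilde\sigma_R,\tilde\sigma_R)}
\ge(\sigma_0^2+\eta^2)B(1,1).
\end{equation}
On the other hand, Eqn.~(\ref{balance}) gives $\Delta A=-\int B(1,\sigma)\,dt$ and
$\Delta E=-\int Q\,dt$. By the Cauchy-Schwarz inequality,
$(\Delta A)^2\le|\Delta E|\int B(1,1)\,dt$. Combining the two inequalities gives
Eqn.~(\ref{main}).

It remains to evaluate $\eta$. Let $p_\ell$ be the mean square of the degree-$\ell$
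part of $\tilde\sigma$, and let ${\cal L}(f)=H_f(\n_1,K_1)-H_f(\n_2,K_2)$. By the
orthogonality relations of the rotation group, the square of the left side of
Eqn.~(\ref{eta}) is
\begin{equation}\label{schur}
\overline{{\cal L}(\tilde\sigma_R)^2}=\sum_\ell\frac{p_\ell}{N_\ell}\sum_{Y}{\cal L}(Y)^2 ,
\end{equation}
where $Y$ runs over $N_\ell$ real orthogonal harmonics of degree $\ell$, each of
unit mean square. Any subset of terms gives a lower bound. We place $\n_1$ and
$\n_2$ on an equator, at azimuths $\varphi=\pm\gamma/2$, and write
$h=\tr K_1-\tr K_2$.

For $d\ge3$ and each even $m\le\ell$, there is a harmonic $Y_m$ that is symmetric
under all orthogonal maps of the $d-2$ transverse directions and equals
$y_m\cos m\varphi$ on the equator, with $y_m\ne0$. Its stiffness tensor is diagonal
there. The entry along the equator is $(1-m^2)Y_m$. Since
$\nabla^2Y_m=-\nu_\ell Y_m$ with $\nu_\ell=\ell(\ell+d-2)$, each transverse entry is
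$[1+(m^2-\nu_\ell)/(d-2)]Y_m$. Let $a$ be the difference between the equatorial
entries of $K_1$ and $K_2$, and $b$ the difference between their mean transverse
diagonal entries, so that $h=a+(d-2)b$. Then
\begin{equation}\label{Lm}
{\cal L}(Y_m)=y_m\cos(m\gamma/2)\,L_m,\qquad L_m=c_0-m^2c_1,
\end{equation}
with $c_0=h-\nu_\ell b$ and $c_1=a-b$. Eliminating $a$ and $b$,
\begin{equation}\label{h}
(\nu_\ell-d+1)\,h=\nu_\ell c_1-(d-1)c_0 .
\end{equation}
If $\ell\ge4$ we can keep $m=0$, $2$, and $4$. Since $\cos\gamma$ and $\cos2\gamma$
never vanish together, these three terms form a positive definite quadratic form in
$(c_0,c_1)$ for every $\gamma$. By continuity and Eqn.~(\ref{h}), it is bounded
below by a fixed positive multiple of $h^2$. Thus, {\em for $d\ge3$, $\eta>0$
whenever $\sigma$ has a harmonic of degree four or more}. This includes every
anisotropic surface tension with cubic symmetry.

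For $d=3$ and $\ell=4$, the weights $y_m^2/N_4$ are $9/64$, $20/64$, and $35/64$.
With $s=\cos^2\gamma$, Eqn.~(\ref{schur}) is therefore at least
\begin{equation}
\frac{p_4}{64}\big[9L_0^2+20sL_2^2+35(2s-1)^2L_4^2\big],
\end{equation}
while Eqn.~(\ref{h}) gives $3L_0-5L_2=18h$ and $3L_0+5L_4=-72h$. For $s\ge1/3$,
Cauchy-Schwarz applied to the first relation bounds the bracket below by
$(18h)^2/(1+15/4)$. For $s<1/3$, the second relation gives $(72h)^2/(1+45/7)$. Both
are at least $64h^2$. Hence $\eta^2\ge p_4$, and in three dimensions
\begin{equation}\label{3d}
\chi_Q/\chi_P^2\ \ge\ 1+p_4/\sigma_0^2 .
\end{equation}

For $d=2$ the harmonics are $\sqrt2\cos\ell\varphi$ and $\sqrt2\sin\ell\varphi$. In
Eqn.~(\ref{schur}) the cosines contribute in proportion to $(K_1-K_2)^2$ and the
sines in proportion to $(K_1+K_2)^2$. The minimum at fixed $h$ has $K_2=-K_1$, so
\begin{equation}\label{2d}
\eta^2=\min_\gamma\sum_\ell(\ell^2-1)^2p_\ell\cos^2(\ell\gamma/2).
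\end{equation}
This is positive unless some rotation reverses the sign of $\tilde\sigma$. Since
$\cos^2\alpha+\cos^22\alpha\ge7/16$, any pair of harmonics $(\ell,2\ell)$ contributes
at least $7/16$ of the smaller of its two weights $(\ell^2-1)^2p_\ell$.

As an example, take the surface tension of the square-lattice Ising model
\cite{Avron82}. As $T\to0$ it tends to a multiple of
$|\cos\varphi|+|\sin\varphi|$, so that $(\ell^2-1)^2p_\ell\to2\sigma_0^2$ for each
$\ell$ divisible by $4$. Each of the disjoint pairs $(4,8)$, $(12,24)$, $(20,40),\dots$
then contributes at least $7\sigma_0^2/8$ to Eqn.~(\ref{2d}), and $\eta/\sigma_0$
diverges. In a scaling state $\chi_P\ge\sigma_0/\max\sigma$, so $\chi_Q$ must diverge
as well. This is consistent with the growth of anisotropy on cooling that was found
in Ref.~\cite{Rutenberg96}.

For non-conserved dynamics with constant $\mu$ we needed only $K_2=0$. Keeping the
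zonal harmonics about $\n_1$ in Eqn.~(\ref{schur}), we may then replace $\eta^2$ in
Eqn.~(\ref{main}) by $\sum_\ell p_\ell(\nu_\ell-d+1)^2/(d-1)^2$. This is positive for
every anisotropic $\sigma$, in every dimension.

We next turn to universality, for any of Eqns.~(\ref{dyn}) with a given $\mu(\n)$.
In a scaling state the equal-time statistics change only through dilation by a
growing length $L(t)$. Then $E_f\propto1/L$, and Eqn.~(\ref{balance}) becomes
\begin{equation}\label{invert}
B(f,\sigma)=(\dot L/L)\,E_f\qquad\text{for all }f.
\end{equation}
Call the state generic if, for a dense set of $\n$, the tensors $K$ found at wall
points with normal $\n$ do not all lie in one affine hyperplane. For $d=2$ this asks
only that two different curvatures occur with the same normal. If $B(f,f)=0$, then
$H_f$ is constant on the walls. In a generic state this forces $\Sigma_f=0$, so $f$
is linear in $\n$ and, being even, vanishes. Thus $B$ is positive definite, and
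Cauchy-Schwarz applied to Eqn.~(\ref{invert}) gives
\begin{equation}\label{rayleigh}
\frac{B(f,f)}{E_f^2}\ \ge\ \frac{B(\sigma,\sigma)}{E_\sigma^2},
\end{equation}
with equality only for $f\propto\sigma$.

The left side can be evaluated on a single infinite snapshot, and a change of length
unit multiplies it by a constant. So {\em one snapshot of a generic scaling state
determines $\sigma$ up to a factor}, as the minimizer of Eqn.~(\ref{rayleigh}). Two
systems with different Wulff shapes, and the same mobility, cannot share such a
state. For local conservation or constant $\mu$, any rotation that preserves the
state also preserves the minimizer, and so is a symmetry of $\sigma$. Quadratic
functionals of this kind have been used to infer the potentials of diffusing
particles from snapshots \cite{learning}, and $\sigma$ has been inferred from single
shapes by inverting the Wulff construction \cite{Sevcovic14}. Eqn.~(\ref{rayleigh})
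applies to interacting domains far from their Wulff shapes.

For the rest of the derivation we let the mobility be tuned at will, in the
non-conserved dynamics $V=-\tr(MK)$ with $M=\mu\Sigma_\sigma$. For $d=2$ the tensor $M$
is a number, and $\mu\propto1/\Sigma_\sigma$ makes the motion exactly isotropic, as is
well known \cite{Minar22}. Now let $d\ge3$. Suppose that the equal-time statistics are
isotropic throughout an interval, over which $\langle|K|^d\rangle$ is integrable. Let
$\rho$ be the number density of closed wall contours in a (hyper)plane section, and
suppose that $\rho$ is finite and $\Delta\rho\ne0$. In a scaling state
$\rho\propto L^{1-d}$, so this holds whenever $0<\rho<\infty$. We show that {\em $\tr M$
is then constant, and that either $\sigma$ and $\mu$ are both constant or, at almost
all times, every wall is a sphere or a plane}.

The idea is that the topology of a section changes only where the wall is parallel to
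it, and so responds to $M$ at a single orientation. Take a disc $D$ of radius $r$, with
unit normal ${\bf e}$ and center $\x_0$. Let $N$ be the number of contours lying
entirely inside $D$, and let $\rho_r$ be the mean of $N/|D|$. Then $\rho_r\to\rho$ as
$r\to\infty$, and by isotropy $\rho_r$ does not depend on ${\bf e}$. Almost every disc
misses the singular points. Its $N$ can change only when a wall is tangent to the
interior of the disc or to its rim. We count both kinds of event with the area formula
\cite{Federer69}.

Interior events are the preimages of the plane under the map
$(\x,t)\mapsto(\pm\n,\pm\x\cdot\n)$ from the moving wall, whose Jacobian is $|V\det K|$.
By Sard's theorem they are non-degenerate for almost every plane. For almost every disc
they also occur at distinct times, and at different times from rim events, since
tilting or sliding the disc separates coincidences. At such an event let $j$ be the
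value of $N$ with the disc displaced slightly along $\n$, minus its value with the disc
displaced slightly along $-\n$, at fixed time. (We set $j=0$ in degenerate cases.) The
two sections differ by one local surgery \cite{Milnor63}, so $|j|\le1$, and $N$ jumps by
$-j\,\mathrm{sign}V$. Let $j_r(\x)$ be the average of $j$ over all discs of radius $r$
that are tangent to the wall at $\x$. It depends only on the equal-time pattern, and is
unchanged when the pattern and $\x$ are rotated together.

A rim event changes $N$ by at most one. It occurs when $\x_0=\x\pm r{\bf q}$, where
${\bf q}$ is the unit vector along the projection of $\n$ on the plane. Let $\alpha$ be
the angle between $\n$ and ${\bf e}$, and let $K'$ be the restriction of $K$ to the
$d-2$ directions along the contour. Changes of ${\bf q}$ lie along those directions, so
the Jacobian of $(\x,t)\mapsto\x_0$ is $|V\det({\bf 1}\pm rK'/\sin\alpha)|$. The average
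over ${\bf e}$ has weight $\sin^{d-2}\!\alpha\,d\alpha$, which cancels the singularity.
The mean number of rim events is thus at most a constant times
$\int\langle|V|(1+r|K|)^{d-2}\rangle dt$, which is $O(|D|/r)$.

We now average the change in $N/|D|$ over $\x_0$, and over ${\bf e}$ with an even weight
$f({\bf e})$. Using an overbar also for angular means,
\begin{equation}\label{count}
\bar f\,\Delta\rho_r=C_d\!\int\!\big\langle f(\n)\,j_r\,|\det K|\,\tr(MK)\big\rangle dt+O(1/r),
\end{equation}
where $C_d$ is a constant. By isotropy, the mean of $j_r|\det K|K$ at fixed $\n$ is a
multiple of the identity, with a coefficient that does not depend on $\n$. The integral
term is therefore $J_r\,\overline{f\tr M}$, where $J_r$ does not depend on $f$. Setting
$f=1$ shows that $J_r\,\overline{\tr M}\to\Delta\rho\ne0$. It follows that
$\overline{f\tr M}=\bar f\,\overline{\tr M}$ for every $f$, so $\tr M$ is constant.

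The mobility has now been used up, but Eqn.~(\ref{balance}) imposes a second condition.
Isotropy requires $E_{\tilde\sigma}=0$ at all times, and so $B(\tilde\sigma,\sigma)=0$.
Split each tensor into its trace and its traceless part, marked by a circle. Averaging
over rotations about $\n$, under which the traceless tensors are irreducible, gives
\begin{equation}\label{second}
0=\frac{\langle H^2\rangle}{(d-1)^2}\,\overline{\tr\Sigma_{\tilde\sigma}\,\tr M}
+\frac{2\langle|K^\circ|^2\rangle}{(d-2)(d+1)}\,\overline{\mu\,|\Sigma_\sigma^\circ|^2}.
\end{equation}
The first term vanishes, because $\tr M$ is constant and $\tr\Sigma_{\tilde\sigma}$ has
zero mean. Hence either $K^\circ=0$, and the walls are spheres or planes, or
$\Sigma_\sigma^\circ=0$. In the latter case, taking the divergence gives
$(d-2)\nabla[\nabla^2\sigma+(d-1)\sigma]=0$. The even function $\sigma$ is then constant,
and so is $\mu$. This proves the claim. The exception is real: for any $\sigma$, the
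choice $\mu\propto1/\tr\Sigma_\sigma$ lets an isotropic gas of spheres shrink as spheres.

Eqns.~(\ref{main}) and (\ref{rayleigh}) extend to other isotropic transport mechanisms.
If the two phases have different diffusivities, these simply weight the volume average
in Eqn.~(\ref{B}). For surface diffusion, $B(f,g)$ is the wall integral of the product
of the surface gradients of $H_f$ and $H_g$, which we assume finite. Eqn.~(\ref{key})
then follows by applying Eqn.~(\ref{eta}) to neighboring wall points.

Our results have definite limits. We have assumed the sharp-interface equations and
their regularity, rather than deriving them from a lattice model, and we have not
proved that scaling states exist. Eqn.~(\ref{main}) constrains $\chi_Q$ and $\chi_P$
together, and only $\chi_P$ is a two-point quantity, so we have not shown that
$S({\bf k})$ by itself must be anisotropic. For conserved dynamics the bound does not
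exclude isotropy when $\eta=0$, as happens for a pure $\cos4\varphi$ anisotropy in two
dimensions. There Eqn.~(\ref{rayleigh}) still excludes a generic isotropic scaling
state, but gives no size for the anisotropy. Wall junctions, as in Potts models, are
not covered.

In summary, the anisotropy of conserved coarsening has a lower bound that depends only
on the surface tension, and not on time, volume fraction, or initial conditions. A
generic scaling state retains the whole angular dependence of the surface tension. In
non-conserved systems the mobility can hide that dependence in two dimensions, but in
three or more it can do so only for spherical or flat walls.

\end{document}
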